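# Entropic elasticity of grafted flexible chains: a sharp bound on the coupling of compression and shear

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider non-interacting flexible chains that are grafted on a rigid plane, compressed by a second plane, and pulled tangentially at their free ends. The bonds may be rigid or may have any convex potential. An exact identity is derived that connects the statistics of the bonds with the compressive force. For a chain of $N$ bonds in a gap $D$, it implies that

$$\left|\frac{X}{X_0}-1\right|\le \frac{PD}{2Nk_BT}\le\frac12 ,$$

where $P$ is the compressive force, $X$ is the tangential extension, and $X_0$ is the extension of a free chain under the same tangential force. The bound holds for all chain lengths, gaps and forces, and its constant is optimal in both directions. A criterion is given for the sign of the effect. We also show that the singular term in the average energy, on which the non-entropic theory of grafted chains rests, is absent.

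**Key-words:** Flexible chain, Grafted layer, Entropic elasticity, Confinement, Log-concavity

## 1 Introduction

This paper deals with the effect of compression on the shear response of a layer of grafted chains. The two loads act together in polymer-coated contacts, in sterically stabilized colloids, and in single-molecule experiments in narrow slits.

Drozdov [1] analyzed this problem for Gaussian chains. He argued that the entropic theory allows a layer to be compressed totally by a finite stress, and proposed to replace the free energy by the average Hamiltonian. For a chain with end-to-end vector $\mathbf Q$ and unperturbed mean square size $b^2$, his central formula is

$$\Psi(\mathbf Q)=k_BT\Big(\frac{3Q^2}{2b^2}+\frac{b^2}{3Q_3^2}-1\Big),\tag{1}$$

where $Q_3$ is the height of the free end. From Eq. (1) he deduced an infinite stress at total compression and a shear modulus that falls with pressure. Equation numbers of [1] quoted below refer to the preprint.

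Several related cases are well understood. The confinement force is known for Gaussian chains [2, 3] and lattice walks [4]. The force–extension relations of a Gaussian chain tethered to one plane are given in [5]. In a Gaussian chain, however, the Cartesian components are independent, so confinement does not affect the tangential extension. For a freely jointed chain, the extension is known in the limits of two and three dimensions [6]. The crossover between these limits has been described for semiflexible chains by simulations and interpolation formulas [7, 8]. Confined self-avoiding chains have been studied by scaling arguments and simulations [9, 10]. We are not aware of an earlier relation between extension and confinement force that holds for a general non-Gaussian chain of finite length in an arbitrary gap.

We adopt the following model and set $k_BT=1$ unless it is written explicitly. A free chain starts at the origin and consists of $N\ge1$ independent bonds with a common isotropic distribution. The components of the $i$th bond along $\mathbf e_1$ and $\mathbf e_3$ are $x_i$ and $u_i$. The height of the $i$th joint is $z_i=u_1+\dots+u_i$. If the bond length $r$ has the distribution $\rho(dr)$, the density of $u$ is

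$$K_0(u)=\int_{r\ge|u|}\frac{\rho(dr)}{2r}.\tag{2}$$

Our only hypothesis on the bonds is that **$K_0$ is log-concave**.

This holds for rigid bonds, for which $K_0$ is uniform. It also holds for every convex bond potential $V(r)$, since $K_0\propto\int_{|u|}^\infty re^{-V(r)}dr$ is then the tail of a log-concave function [11]. Harmonic springs, with or without a rest length, and finitely extensible (FENE) springs are therefore included.

The chain is confined between hard planes at heights $0$ and $D$, and a force $f\mathbf e_1$ with $f\ge0$ acts on its free end. We admit every $f$ in a neighborhood of which $M(f)=\mathsf E\,e^{fx}$ is finite, where $\mathsf E$ denotes averaging for the free unloaded chain. The partition function, the tangential extension and the compressive force are

$$\Xi=\mathsf E\big[e^{fQ_1};\ 0\le z_1,\dots,z_N\le D\big],\qquad X=\frac{\partial\ln\Xi}{\partial f},\qquad P=\frac{\partial\ln\Xi}{\partial D}.\tag{3}$$

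Without the planes, the extension is $X_0=N\,d\ln M/df$. In [1] the ends of the chains are displaced affinely. Here no affinity hypothesis is made, and the upper plane acts on all joints.

We address three questions:

(i) Does the average energy of a grafted chain diverge under compression?

(ii) Does compression soften or stiffen a chain in shear?

(iii) How large can this effect be at a given compressive force?

Section 2 recalculates the average energy in the model of [1]. Section 3 derives an identity for the bonds of an individual confined chain. It uses the decomposition of a path at its maximum [12] and total positivity [13]. Its half-space case follows from the theory of Sparre Andersen [14]. Section 4 treats compression of a layer. Section 5 treats combined compression and shear and contains the main result, Eq. (25). Section 6 states the conclusions and their limits.

## 2 Calculation of the average energy

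We first examine Eq. (1). The Hamiltonian used in [1] is

$$H=\frac{3}{2b_0}\int_0^L\Big|\frac{d\mathbf r}{ds}\Big|^2ds+A\ell,\qquad \ell=\frac1L\int_0^L\delta(r_3(s))\,ds,\tag{4}$$

where $b^2=b_0L$, and the rigid plane corresponds to $A\to\infty$. The average energy is obtained there from the Green function $G$ by the rule

$$\Psi=\Big(b_0\frac{\partial}{\partial b_0}-A\frac{\partial}{\partial A}\Big)\ln G.\tag{5}$$

For the free Gaussian function $G_G$, this gives $\Psi_G=\frac32(Q^2/b^2-1)$. A different normalization of $G$ only adds a constant.

Put $v=b^2/3$. By Lévy's joint law of Brownian motion and its local time [15], the density of $\ell$ for a free chain with given $Q_3\ge0$ is $(Q_3+v\ell)\exp(-Q_3\ell-v\ell^2/2)$. Hence

$$G=G_G\int_0^\infty g(\ell)\,d\ell,\qquad g(\ell)=(Q_3+v\ell)\exp\Big[-(A+Q_3)\ell-\frac{v\ell^2}{2}\Big].\tag{6}$$

Since $b_0\,\partial/\partial b_0=v\,\partial/\partial v$, Eqs. (5) and (6) give

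$$\Psi-\Psi_G=\Big\langle\frac{v\ell}{Q_3+v\ell}-\frac{v\ell^2}{2}+A\ell\Big\rangle_g,\tag{7}$$

where the average is taken with the weight $g$. The equality $\int_0^\infty(\ell g)'d\ell=0$ shows that

$$\big\langle(A+Q_3)\ell+v\ell^2\big\rangle_g=1+\Big\langle\frac{v\ell}{Q_3+v\ell}\Big\rangle_g\le2 .$$

It follows that

$$-1\le\Psi-\Psi_G\le3\qquad\text{for all }A\ge0,\ Q_3\ge0.\tag{8}$$

For fixed $Q_3>0$, substitute $\ell=y/A$ in Eq. (7) and let $A\to\infty$. The normalized weight of $y$ tends to $e^{-y}$. By dominated convergence, the first two terms vanish and the third tends to $1$. Thus

$$\lim_{A\to\infty}\Psi=k_BT\Big(\frac{3Q^2}{2b^2}-\frac12\Big).\tag{9}$$

The term $b^2/(3Q_3^2)$ of Eq. (1) is absent. The discrepancy arises in the last integral before Eq. (28) of [1]. With $c=3Q_3^2/(2b^2)$, that expression is

$$\frac1{\sqrt{\pi c}}\int_0^\infty e^{-ct^2}\big[2c(1+t^2)-1\big]dt=1,$$

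whereas the value $1+1/(2c)$ is used in [1]. The non-entropic constitutive equations of [1] therefore do not follow from the Hamiltonian (4), and we turn to the model (3).

## 3 An individual chain between two planes

Our goal in this section is to express averages over the bonds of a confined chain through the force $P$.

We begin by eliminating the tangential components. Let $K_f(u)\,du=\mathsf E[e^{fx};\,u\in du]$, and define

$$\mathcal JK(u)=\int_{|u|}^\infty yK(y)\,dy .$$

For a bond of fixed length $r$ and $|u|<r$, integration over the azimuth and induction on $m$ give

$$K_f=\frac{I_0\big(f\sqrt{r^2-u^2}\big)}{2r},\qquad \mathcal J^mK_0=\frac{(r^2-u^2)^m}{2r\,2^m\,m!},$$

where $I_0$ is the modified Bessel function. Expanding $I_0$ and averaging over $r$, we obtain for any isotropic bond

$$K_f=\sum_{m\ge0}\frac{(f^2/2)^m}{m!}\mathcal J^mK_0=\lim_{n\to\infty}\Big(1+\frac{f^2}{2n}\mathcal J\Big)^nK_0 .\tag{10}$$

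The limit is monotone, because $\binom nm n^{-m}$ increases to $1/m!$. We introduce

$$k=\frac{K_f}{M(f)},\qquad \tau=\frac{\mathcal Jk}{k},\qquad \sigma^2=\int u^2k\,du=\int\tau k\,du .\tag{11}$$

The function $\tau$ is known as the Stein kernel of the density $k$ [16].

By Eq. (10), $\partial K_f/\partial f=f\mathcal JK_f$. The mean tangential component of a loaded bond with given $u$ is therefore $f\tau(u)$. The planes constrain only the normal components, so

$$X=f\Big\langle\sum_{i=1}^N\tau(u_i)\Big\rangle,\qquad X_0=Nf\sigma^2,\tag{12}$$

where the brackets denote averaging for the confined loaded chain. Moreover, $\Xi=M^NZ_N$, where

$$Z_N(D)=\int_{[0,D]^N}\prod_{i=1}^Nk(z_i-z_{i-1})\,dz_1\cdots dz_N,\qquad z_0=0,\quad Z_0=1.\tag{13}$$

We need to know that the force preserves log-concavity. Let $K=e^{-\phi}$ be even, integrable and log-concave, and put $\tau_K=\mathcal JK/K$. Inside the support of $K$,

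$$\tau_K'=\phi'\tau_K-u,\qquad \tau_K''=\tau_K\phi''+(\phi')^2\tau_K-u\phi'-1,$$

where second derivatives are understood as measures. For $u\ge0$, convexity of $\phi$ gives $K(u+t)\le K(u)e^{-t\phi'(u)}$. Multiplying by $u+t$ and integrating over $t>0$, we find $(\phi')^2\tau_K\le u\phi'+1$. By symmetry this holds for negative $u$ as well. Hence $\tau_K''\le\tau_K\phi''$, and for any $\varepsilon>0$

$$\big[\ln(K+\varepsilon\mathcal JK)\big]''\le-\phi''+\frac{\varepsilon\tau_K''}{1+\varepsilon\tau_K}\le-\frac{\phi''}{1+\varepsilon\tau_K}\le0 .$$

Iteration and Eq. (10) show that *$k$ is log-concave for every admissible force*.

In particular, $k$ is bounded, does not increase with $|u|$, and is continuous except possibly at the ends of its support. If $k$ jumps there, we exclude the single value of $D$ at the jump. The results extend to that value by one-sided limits.

Next we single out one bond of the chain. For a measure $\nu$ on $[0,D]$, let $\mathcal K\nu$ be the restriction of the convolution $k*\nu$ to $[0,D]$. Put

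$$\alpha_n=\mathcal K^n\delta_0,\qquad \beta_n=\mathcal K^n\delta_D,\qquad \gamma_n=\mathcal K^n\mathbf 1_{[0,D]} .$$

Here $\alpha_n$ and $\beta_n$ describe confined paths of $n$ steps that start on the lower and upper planes. The value $\gamma_n(z)$ is the probability that a path of $n$ steps from $z$ stays in the gap. For an even function $h$ that is integrable with respect to $k$,

$$Z_N\Big\langle\sum_ih(u_i)\Big\rangle=\int_0^\infty hkw\,da,\qquad w(a)=\sum_{m+n=N-1}\int\big[\gamma_n(z+a)+\gamma_n(z-a)\big]\alpha_m(dz).\tag{14}$$

The function $w$ vanishes for $a>D$.

By reflection symmetry, $\gamma_n(0)=\gamma_n(D)=Z_n$. In the sense of distributions we therefore have $\gamma_0'=\delta_0-\delta_D$ and $\gamma_n'=\mathcal K\gamma_{n-1}'+Z_n(\delta_0-\delta_D)$. By induction,

$$\gamma_n'=\sum_{p+j=n}Z_j(\alpha_p-\beta_p).\tag{15}$$

For two measures $\nu$ and $\eta$, let $[\nu,\eta]$ be the image of $\nu\otimes\eta-\eta\otimes\nu$ under the map $(z,z')\mapsto z'-z$. Differentiation of $w$ gives $w'=\sum_{m+n=N-1}[\alpha_m,\gamma_n']$. We insert Eq. (15). The terms $[\alpha_m,\alpha_p]$ are antisymmetric in $m$ and $p$, so they cancel in the sum. What remains is

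$$-w'=\sum_{m+p+j=N-1}Z_j\,[\alpha_m,\beta_p].\tag{16}$$

We now show that this measure is non-negative on $(0,\infty)$. Write $\nu\prec\eta$ if $\nu\otimes\eta-\eta\otimes\nu\ge0$ on the set $z<z'$. This relation implies $[\nu,\eta]\ge0$ on $(0,\infty)$. For $z<z'$ in the gap,

$$\begin{aligned}&\mathcal K\nu(z)\,\mathcal K\eta(z')-\mathcal K\eta(z)\,\mathcal K\nu(z')\\&\quad=\iint_{y<y'}\big[k(z-y)k(z'-y')-k(z-y')k(z'-y)\big]\,(\nu\otimes\eta-\eta\otimes\nu)(dy,dy').\end{aligned}$$

The square bracket is non-negative because $k$ is log-concave [13]. Thus $\mathcal K$ preserves the relation $\prec$.

Every non-negative measure $\nu$ on $[0,D]$ satisfies $\delta_0\prec\nu\prec\delta_D$. If $p\ge m$, apply $\mathcal K^m$ to $\delta_0\prec\beta_{p-m}$. If $p<m$, apply $\mathcal K^p$ to $\alpha_{m-p}\prec\delta_D$. In both cases $\alpha_m\prec\beta_p$, which proves that $-w'\ge0$ on $(0,\infty)$.

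To connect $w'$ with $P$, let $B_n(D)$ be the weight of confined paths that go from the lower plane to the upper plane in $n$ steps. This is the strip probability of [12]. Splitting a configuration at its highest joint gives $Z_N(D)=\int_0^D\sum_{n=1}^NB_n(y)Z_{N-n}(y)\,dy$. The integrand is continuous wherever $k$ is, and so

$$PZ_N=\sum_{n=1}^NB_nZ_{N-n}.\tag{17}$$

On the other hand,

$$\int_0^\infty ak(a)\,[\alpha_m,\beta_p](da)=\iint(z'-z)\,k(z'-z)\,\alpha_m(dz)\,\beta_p(dz').$$

The right-hand side is the integral of the step $u_{m+1}$ over the paths that make up $B_{m+p+1}$. The steps of each such path add up to $D$. Summation over $m+p=n-1$ therefore gives $DB_n$. Together with Eqs. (16) and (17), this shows that

$$\omega(da)=-\frac{a\,k(a)}{Z_N}\,w'(da)\quad\text{satisfies}\quad\omega\ge0,\qquad\int_0^\infty\omega(da)=PD.\tag{18}$$

Finally, put $\bar h=\int hk\,du$ and apply Eq. (14) to $h-\bar h$. We write $w(u)=-\int_{a>u}w'(da)$ and change the order of integration. The integral $\int_0^a(h-\bar h)k\,du$ vanishes beyond the support of $k$, and we arrive at

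$$\boxed{\ \Big\langle\sum_{i=1}^Nh(u_i)\Big\rangle=N\bar h+\int R_h(a)\,\omega(da),\qquad R_h(a)=\frac1{ak(a)}\int_0^a(h-\bar h)\,k\,du.\ }\tag{19}$$

The function $R_h$ is determined by a single free bond. All dependence on the gap is carried by a non-negative measure of total mass $PD$.

If $h$ does not increase with $|u|$, the integral in $R_h$ first rises from zero and then returns to zero. Hence $R_h\ge0$. Likewise, $R_h\le0$ if $h$ does not decrease with $|u|$.

Without the upper plane, the terms $\beta_p$ are missing from Eq. (15), and $w$ is constant. Then $\langle\sum h(u_i)\rangle=N\bar h$, so $X_0$ is also the extension of a grafted uncompressed chain. This agrees with Sparre Andersen's theorem [14], by which $Z_N(\infty)=\binom{2N}{N}4^{-N}$ for every symmetric density $k$.

## 4 Uniaxial compression of an ensemble of chains

Consider a layer with $\zeta$ non-interacting chains per unit area. Its compressive stress is $\Sigma=\zeta P$. The work of compression per chain at constant $f$ is

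$$W(f,D)=\int_D^\infty P\,dD'=\ln\frac{Z_N(\infty)}{Z_N(D)}.\tag{20}$$

The integrand in Eq. (13), including the constraint, is jointly log-concave in $(z_1,\dots,z_N,D)$. By Prékopa's theorem, marginals of a log-concave function are log-concave [11]. Thus $\ln Z_N$ is concave in $D$, and $P$ does not increase with $D$.

The substitution $z_i=Dy_i$ gives

$$D^{-N}Z_N=\int_{[0,1]^N}\prod_ik\big(D(y_i-y_{i-1})\big)\,dy .$$

This expression does not increase with $D$, which means that $PD\le N$. It tends to $k(0)^N$ as $D\to0$. For $c>1$, concavity gives $(c-1)PD\ge\ln[Z_N(cD)/Z_N(D)]$, and the right-hand side tends to $N\ln c$ as $D\to0$. Letting $c\to1$, we conclude that

$$0\le PD\le Nk_BT,\qquad\lim_{D\to0}PD=Nk_BT.\tag{21}$$

Total compression therefore requires an infinite stress within the entropic theory.

The finite value found in [1] comes from the definition of stress in Eq. (42) of that paper. A layer of initial height $D_0$ and elongation ratio $\lambda$ receives the work $D_0\,d\lambda$ per unit tensile force. Its tensile force per unit area is thus $(\zeta/D_0)\,dW/d\lambda$, and Eq. (42) of [1] has an extra factor $\lambda$. Without this factor, the entropic energy $\lambda^2-\ln\lambda-1$ of [1] also gives a divergent stress.

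We now return to the average energy $U=\langle\sum V(r_i)\rangle$. Let $f=0$, and let $V$ be convex and non-decreasing with $V(0)=0$. The mean energy of a bond with given $u$ is

$$e(u)=\frac{\int_{|u|}^\infty V(r)\,re^{-V(r)}dr}{\int_{|u|}^\infty re^{-V(r)}dr},$$

which does not decrease with $|u|$. Equation (19) then yields, for all $N$ and $D$,

$$0\le U(D)\le U(\infty)=N\bar e.\tag{22}$$

For Gaussian bonds, $e=1+u^2/(2\sigma^2)$ and $R_e=-\frac12$, so that $U=\frac32Nk_BT-\frac12PD$ exactly.

This answers question (i) for the whole class of such potentials. Grafting leaves the average energy unchanged, and a compressed chain never has a higher average energy than an uncompressed one. The average energy cannot account for the resistance of the layer to compression.

## 5 Superposition of compression and shear

We now apply the identity to the tangential extension, with $f>0$. Equations (12) and (19) give

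$$X-X_0=f\int R_\tau(a)\,\omega(da).\tag{23}$$

It remains to estimate $R_\tau$. We shall prove that $|R_\tau|\le\sigma^2/2$ for every even log-concave $k$.

Let $p=2k$ be the density of $|u|$. For $a$ inside its support, put

$$S=\int_a^\infty p\,du,\qquad S_1=\int_a^\infty(u-a)\,p\,du,\qquad S_2=\frac12\int_a^\infty(u-a)^2p\,du .$$

By Eq. (11), $\int_a^\infty\tau p\,du=\int_a^\infty u(u-a)p\,du=2S_2+aS_1$. Hence

$$a\,p(a)\,R_\tau(a)=\sigma^2S-2S_2-aS_1.\tag{24}$$

*Lower estimate.* The function $\Phi=\frac12\sigma^2S-S_2$ vanishes at $a=0$ and at the end of the support. Its derivative is

$$\Phi'(a)=p(a)\Big[\int_0^\infty t\,\frac{p(a+t)}{p(a)}\,dt-\frac{\sigma^2}2\Big].$$

By log-concavity, the square bracket does not increase with $a$. Thus $\Phi$ first rises and then falls, and $\Phi\ge0$.

If $\Phi'(a)>0$, both factors in $\Phi'$ are positive and non-increasing on $[0,a]$, so that $\Phi(a)\ge a\Phi'(a)$. If $\Phi'(a)\le0$, the same inequality follows from $\Phi\ge0$. Equation (24) now gives

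$$ap\Big(R_\tau+\frac{\sigma^2}2\Big)=2\Phi-a\Phi'\ge0 .$$

*Upper estimate.* Fix $a$ and choose the unit of length so that $p(a)=S(a)$. Let $m_1$ and $m_2$ be the first two moments of the excess $|u|-a$, given that $|u|>a$. By Eq. (24), the estimate $R_\tau\le\sigma^2/2$ is equivalent to

$$\sigma^2\Big(1-\frac a2\Big)\le am_1+m_2 .$$

This is obvious for $a\ge2$, so let $a<2$.

The density of the excess is non-increasing and does not exceed $1$. The bound on the density implies $m_1\ge\frac12$. A non-increasing density is a mixture of uniform densities on intervals $[0,y]$, which implies $m_2\ge\frac43m_1^2\ge\frac23m_1$.

Since $p$ is non-increasing, $\int_0^au^2p\,du\le(1-S)a^2/3$. For the same reason $1-S\ge ap(a)=aS$, that is, $S\le1/(1+a)$. Consequently,

$$\sigma^2\le(1-S)\frac{a^2}3+S\,(a^2+2am_1+m_2)\le\frac{a^3/3+a^2+2am_1+m_2}{1+a}.$$

The required estimate follows from the identity

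$$\begin{aligned}&(1+a)(am_1+m_2)-\Big(1-\frac a2\Big)\Big(\frac{a^3}3+a^2+2am_1+m_2\Big)\\&\qquad=a\Big(\frac32m_2-m_1\Big)+a^2(2m_1-1)+\frac{a^3+a^4}6,\end{aligned}$$

in which every term on the right is non-negative.

We insert $|R_\tau|\le\sigma^2/2$ into Eq. (23) and use Eqs. (12), (18) and (21). This proves the main result. *For every isotropic bond with log-concave $K_0$, every $N\ge1$, every gap $D$ and every admissible force $f>0$,*

$$\boxed{\ \left|\frac{X(f,D)}{X_0(f)}-1\right|\le\frac{P(f,D)\,D}{2Nk_BT}\le\frac12 .\ }\tag{25}$$

The sign of $X-X_0$ is fixed whenever $\tau$ is monotone in $|u|$, and it suffices to check this at $f=0$. Indeed, when $K$ is replaced by $K+\varepsilon\mathcal JK$, the function $\tau_K$ is replaced by

$$\frac{1+\varepsilon\tilde\tau}{\varepsilon+1/\tau_K},\qquad \tilde\tau(u)=\frac{\int_{|u|}^\infty\tau_K\,yK\,dy}{\int_{|u|}^\infty yK\,dy}.$$

A tail average of a monotone function is monotone in the same direction. The direction of monotonicity is therefore preserved at each step of Eq. (10), and in the limit.

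At $f=0$, rigid bonds of length $l$ have $\tau=(l^2-u^2)/2$, which decreases with $|u|$. For a bond potential $V$, the quantity $2\tau(u)$ is the mean of $s=r^2-u^2>0$ with the weight $\exp[-V(\sqrt{u^2+s})]$. Suppose that $V$ is a convex function of $r^2$. The ratio of the weights at a larger and a smaller $|u|$ is then non-increasing in $s$, so $\tau$ does not increase with $|u|$. The opposite holds if $V$ is concave in $r^2$. Within our class of bonds, Eq. (23) therefore gives

$$\begin{aligned}X\ge X_0&\quad\text{for rigid bonds and for }V\text{ convex in }r^2,\\X\le X_0&\quad\text{for }V\text{ concave in }r^2.\end{aligned}\tag{26}$$

This answers question (ii). Freely jointed chains, FENE chains and chains of harmonic springs with a rest length are softened by compression. Chains with $V\propto r^n$, $1\le n<2$, are stiffened. The Gaussian chain is the borderline case $X=X_0$.

The constant $\frac12$ in Eq. (25) cannot be reduced on either side, for any $N$. Take first rigid bonds, $D<l$ and $f\to0$. The heights $z_i$ are then independent and uniform on $[0,D]$. Hence $PD=N$ and $\langle\sum u_i^2\rangle=(N+1)D^2/6$, and Eq. (12) gives

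$$\lim_{f\to0}\frac X{X_0}=\frac32-\frac{(N+1)D^2}{4Nl^2}.\tag{27}$$

All three members of Eq. (25) tend to $\frac12$ as $D\to0$.

Take next bonds with the density $e^{-r/l}/(4\pi l^2r)$. Here $\mathsf E\,e^{fx+i\theta u}=[1+l^2(\theta^2-f^2)]^{-1}$ for $f<1/l$, so that $k\propto e^{-q|u|}$ with $q^2=l^{-2}-f^2$. It follows that $\tau=|u|/q+1/q^2$, $\sigma^2=2/q^2$ and $R_\tau\equiv-\sigma^2/2$. Therefore

$$\frac X{X_0}=1-\frac{PD}{2Nk_BT}\tag{28}$$

for all $N$, $D$ and $f$. For this chain the lower bound is attained identically.

Inequality (25) also bounds the effect of shear on the work of compression. As $Z_N(\infty)$ is independent of $f$, Eq. (20) gives $\partial W/\partial f=X_0-X$ and $\partial W/\partial D=-P$. Along a curve $D\propto M(f)^{\pm1/2}$,

$$\frac{dW}{df}=X_0-X\mp\frac{PD}{2N}X_0 .$$

This is non-positive for the upper sign and non-negative for the lower sign. Integration from $f=0$ yields

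$$W\big(0,D\sqrt{M(f)}\big)\le W(f,D)\le W\big(0,D/\sqrt{M(f)}\big).\tag{29}$$

The work under combined loading is thus enclosed between two values for pure compression.

For long chains in a wide gap, the coupling can be found explicitly. Assume that $\tau$ is bounded, as it is for all bonds in the first line of Eq. (26). The operator $\mathcal K$ on $L^2(0,D)$ is compact and self-adjoint, and some power of it has a strictly positive kernel. By the Perron–Frobenius (Jentzsch) theorem, it has a simple dominant eigenvalue $\Lambda$ with a positive normalized eigenfunction $\psi$.

Extend $\psi$ by zero and put $C(u)=\int\psi(z)\psi(z+u)\,dz$. Both $\Lambda^{-n}\alpha_n$ and $\Lambda^{-n}\gamma_n$ converge in $L^2$ to positive multiples of $\psi$. Equations (12) and (14) then give

$$\lim_{N\to\infty}\frac X{Nf}=\frac{\int\tau kC\,du}{\int kC\,du},\qquad\int kC\,du=\Lambda .\tag{30}$$

We estimate $C$ as in the Boas–Kac inequality [17]. A lattice of spacing $|u|$ has $n\le D/|u|+1$ points in the gap, and any $n$ numbers satisfy $\sum\psi_j\psi_{j+1}\le\cos[\pi/(n+1)]\sum\psi_j^2$. Integrating over shifts of the lattice, we get

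$$C(u)\le\cos\frac{\pi|u|}{D+2|u|}\le1-\frac{\pi^2u^2}{2D^2}+c_0\frac{|u|^3}{D^3},$$

with an absolute constant $c_0$. Let $\Delta(u)\ge0$ be the difference between the last expression and $C(u)$.

The trial function $\chi=\sqrt{2/D}\,\sin(\pi z/D)$, extended by zero, satisfies $\|\chi(\cdot+u)-\chi\|^2\le\pi^2u^2/D^2$. It gives $\Lambda\ge1-\pi^2\sigma^2/(2D^2)$, and hence $\int k\Delta\,du=O(D^{-3})$. We may therefore replace $C$ by $1-\pi^2u^2/(2D^2)$ in both integrals of Eq. (30), with an error $O(D^{-3})$. Since $\int\tau u^2k\,du=\overline{u^4}/3$, we obtain at any fixed force

$$\lim_{N\to\infty}\frac X{X_0}=1+\frac{\pi^2\sigma^2}{2D^2}\Big(1-\frac{\overline{u^4}}{3\sigma^4}\Big)+O(D^{-3}).\tag{31}$$

The same estimates give $\ln\Lambda=-\pi^2\sigma^2/(2D^2)+O(D^{-3})$. By concavity in $D$, this reproduces the classical law $PD/N\simeq\pi^2\sigma^2/D^2$ [2, 3].

For rigid bonds and a small force, $\sigma^2=l^2/3$ and $\overline{u^4}=l^4/5$, so that

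$$\frac X{X_0}-1\simeq\frac{\pi^2l^2}{15D^2}\simeq\frac{PD}{5Nk_BT}.$$

For a long freely jointed chain at small force, the bound (25) is thus attained as the gap closes and is off by a factor of only $5/2$ in wide gaps.

To interpret these results for a layer, let $\mu=f/X$ and $\mu_0=f/X_0$ be the secant stiffnesses of a chain, and let $n_b=\zeta N/D$ be the concentration of bonds in the gap. Inequality (25) becomes

$$\Big|\frac{\mu_0}\mu-1\Big|\le\frac{\Sigma}{2n_bk_BT},\qquad\frac23\le\frac\mu{\mu_0}\le2 .\tag{32}$$

With the shear stress $\zeta f$ and the shear $\kappa=X/D$, the secant shear modulus of the layer is $\zeta D\mu$. The factor $D$ is geometric: the same displacement produces a larger shear in a thinner layer.

The softening described in [1] is of this kind. The strain energy in Eq. (56) of that paper depends on shear only through $(\lambda\kappa)^2$, with a constant coefficient, so the stiffness against tangential displacement does not change. Equations (26) and (32) show that non-Gaussian chains have an additional, intrinsic softening, and that no pressure can remove more than one third of their stiffness.

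## 6 Concluding remarks

The average energy of a grafted Gaussian chain has no singular term, and the entropic theory already gives an infinite stress at total compression. For non-Gaussian chains, the identity (19) connects averages over the bonds with the compressive force. It leads to the sharp bound (25) on the coupling of compression and shear, the sign criterion (26), and the bounds (29) on the work of compression. These results hold for chains of any length and contain no adjustable parameters.

The analysis concerns equilibrium, hard non-adsorbing planes, and chains without bending stiffness or excluded volume. Equation (26) compares every finite gap with the uncompressed state. We have not proved that the extension varies monotonically between two finite gaps.

## References

1. A.D. Drozdov, Non-entropic theory of rubber elasticity: flexible chains grafted on a rigid surface, Int. J. Eng. Sci. 43 (2005) 1121; arXiv:cond-mat/0408474.
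2. S.F. Edwards, K.F. Freed, J. Phys. A 2 (1969) 145.
3. A.K. Dolan, S.F. Edwards, Proc. R. Soc. Lond. A 337 (1974) 509.
4. E.A. DiMarzio, R.J. Rubin, J. Chem. Phys. 55 (1971) 4318.
5. S. Dutta, P. Benetatos, Soft Matter 14 (2018) 6857; arXiv:1807.10416.
6. S. Iliafar, D. Vezenov, A. Jagota, Stretching of a freely jointed chain in two-dimensions, arXiv:1305.5951.
7. Y.-L. Chen, P.-k. Lin, C.-F. Chou, Macromolecules 43 (2010) 10204.
8. H.W. de Haan, T.N. Shendruk, Force-extension for DNA in a nanoslit, arXiv:1412.2811.
9. A. Milchev, K. Binder, Eur. Phys. J. B 3 (1998) 477.
10. C.J. Bradly, A.L. Owczarek, Squeezed self-avoiding walks in boxes and tubes, arXiv:2612.27683.
11. A. Prékopa, Acta Sci. Math. (Szeged) 34 (1973) 335; see also A. Saumard, J.A. Wellner, Log-concavity and strong log-concavity: a review, arXiv:1404.5886.
12. J. Klinger, R. Voituriez, O. Bénichou, Extreme value statistics of jump processes, arXiv:2309.03301.
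13. S. Karlin, *Total Positivity*, Stanford University Press, 1968.
14. E. Sparre Andersen, Math. Scand. 2 (1954) 195.
15. A.N. Borodin, P. Salminen, *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed., Birkhäuser, 2002.
16. C. Stein, *Approximate Computation of Expectations*, Institute of Mathematical Statistics, 1986.
17. R.P. Boas, M. Kac, Duke Math. J. 12 (1945) 189.
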